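\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\theoremstyle{definition}
\newtheorem{rmk}[prp]{Remark}

\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\llrr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Res}[1]{\operatorname*{Res}_{#1=0}}
\newcommand{\nset}{\llfloor n\rrfloor}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bD}{\mathbf D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
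\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{A Residue Proof of the Multi-Pointed Genus 0 Mirror Formula\\
for Projective Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zinger's formula for the genus~0 descendant Gromov-Witten
invariants of Fano and Calabi-Yau projective complete intersections with arbitrarily many
marked points, including his recursion for its structure constants.
The inputs are Givental's one-pointed mirror theorem and the string, divisor,
and topological recursion relations. No further localization is used.
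After a Borel transform, the recursion is the Taylor expansion of $(1+X)\log(1+X)$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
The mirror theorem of \cite{Gi1,LLY}, which contains the prediction of~\cite{CdGP},
computes the 1-pointed genus~0 Gromov-Witten (GW) invariants of a Fano or Calabi-Yau
complete intersection in~$\PP^{n-1}$ from one hypergeometric series~$F$.
The 2-pointed invariants are expressed through derivatives of~$F$ in~\cite{PoZ};
see also~\cite{GT}.
Zinger~\cite{Z2} treats all numbers $N\ge3$ of marked points.
He writes the generating function in terms of products of $N$ derivatives of~$F$
and determines the coefficients recursively from the asymptotic expansion of~$F$ at infinity.
His proof sums the torus localization formula over decorated trees, following the method
of~\cite{Z1}. It relies on the equivariant 2-pointed formula and on a combinatorial
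resummation of the unmarked branches at a vertex \cite[Lemma~B.2]{Z2}.
The method is carried over to all genera for~$\PP^{n-1}$ in~\cite{Z3}.\\

\noindent
We fix integers $n\ge2$ and $N\ge3$ and a tuple $\ba=(a_1,\ldots,a_l)$ of positive integers,
with $l\ge0$, and~put
$$|\ba|=\sum_ka_k,\quad \lr\ba=\prod_ka_k,\quad \ba^{\ba}=\prod_ka_k^{a_k},\quad
\ba!=\prod_ka_k!,\quad \nu=n-|\ba|.$$
We assume that $\nu\ge0$.
Let $\cV_d$ be the vector bundle over the moduli space $\Mbar_{0,N}(\PP^{n-1},d)$ of stable maps
with fiber $\bigoplus_kH^0(C,f^*\mathcal O(a_k))$ over $[C,f]$.
Denote by $\ev$ the total evaluation map to $(\PP^{n-1})^N$, by $H_s$ the hyperplane class
of the $s$-th factor, and by $\psi_s$ the $s$-th cotangent class. The series
\begin{equation}\label{Zdfn_e}
Z=\sum_{d=0}^{\infty}Q^d\,\ev_*\bigg\{\frac{\be(\cV_d)}{\prod_{s=1}^N(\hbar_s-\psi_s)}\bigg\}
\in H^*\big((\PP^{n-1})^N\big)[[\hbar_1^{-1},\ldots,\hbar_N^{-1},Q]],
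\end{equation}
where $\be$ is the Euler class, collects the $N$-pointed genus~0 descendant invariants
of a complete intersection of multi-degree~$\ba$ with insertions restricted from~$\PP^{n-1}$.
If $l=n$, then $Z=0$ and there is nothing to prove; so we take $l<n$.\\

\noindent
Zinger's formula for $Z$ is Theorem~\ref{main_thm} in Section~\ref{main_sec}.
Our proof rests on two observations about the equivariant $J$-function $\cJ(z)$
deformed by $N$ insertions with square-zero coefficients $\ep_1,\ldots,\ep_N$.
\begin{enumerate}
\item[(1)] The series $\log(\cJ/z)$ has at most a simple pole at $z=0$.
This is read off from a Riccati equation (Proposition~\ref{pole_prp}).
\item[(2)] Hence the Borel transform $B(y)$ of $\cJ$, taken after removing an exponential factor,
has a simple zero. The logarithm of~$B$ detects this zero and recovers the pole of~$\cJ$
(Lemma~\ref{Borel_lmm}).
\end{enumerate}
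If $B_A$ is the coefficient of $\prod_{s\in A}\ep_s$ in~$B$, the outcome is that
the $N$-pointed invariant equals the coefficient of $\ep_1\cdots\ep_{N-1}$~in
\begin{equation}\label{intro_e}
\lr\ba\int_{\PP^{n-1}}x^l\,\Res{y}\Big\{B_{\{N\}}\,B\,\log\big(B/B_{\emptyset}\big)\Big\},
\end{equation}
where $x$ is the equivariant hyperplane class.
Expanding the logarithm gives Zinger's recursion term by term.
These two observations replace the localization computation and the combinatorial lemmas
of~\cite{Z2}. The existence of the asymptotic expansion of~$F$, the 2-pointed formula,
and the hypergeometric identities of \cite{ZaZ,Po} used in~\cite{Z2} are not assumed;
each follows in a few lines along the way.
The only results we quote are \eqref{strdiv_e}, \eqref{TRR_e}, and~\eqref{mirror_e}.\\

\noindent
Apart from~\cite{Z2}, the closest earlier work is Givental's theorem that the Lagrangian cone
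of a semisimple theory is isomorphic to a product of cones of a point \cite[Theorem~5]{Gi3};
see \cite{Gi2,Te} for all genera.
Observation~(1) is a scalar counterpart of that theorem.
Its undeformed case appears in \cite{Z1,ZaZ} and \cite[Appendix~A]{Z2}.
We prove it by the classical formal WKB argument, without constructing canonical coordinates,
the $R$-matrix, or ancestor potentials.
The Borel transform appears in the well-known formula for the genus~0 potential of a point
as a critical value, recalled in~\cite{Gi3}; the identity~\eqref{beta_e} below is
essentially the derivative of that formula.
The identities of Section~\ref{prelim_subs} are standard \cite{DW,Du,Gi3}, and
Section~\ref{pt1and2_subs} reproves results of \cite{PoZ,Po,ZaZ} by the usual
Birkhoff factorization argument, as in~\cite{CG}.
What we have not found in the literature is~\eqref{intro_e} and the derivation of
Theorem~\ref{main_thm} from~it.

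\section{Main Theorem}
\label{main_sec}

\noindent
Let $\NN$ be the set of nonnegative integers, $[N]=\{1,\ldots,N\}$, and $\nset=\{0,\ldots,n-1\}$.
The sum of the entries of a tuple $\bb$ is denoted by~$|\bb|$, and
the coefficient of $q^d$ in a series $\Phi$ by $\llbracket\Phi\rrbracket_{q;d}$.
All definitions in this section are those of \cite[Section~2]{Z2}.

\subsection{The hypergeometric series}
\label{HG_subs}

\noindent
Let $\bD=1+w^{-1}q\partial_q$ and
$$F_0(w,q)=\sum_{d=0}^{\infty}q^dw^{\nu d}\,
\frac{\prod_{k=1}^l\prod_{r=0}^{a_kd-1}(a_kw+r)}{\prod_{r=1}^d\big((w+r)^n-w^n\big)},
\qquad F_p=\bD^pF_0\quad(p\le l),\qquad F=F_l\,.$$
Thus $F$ is given by the same sum with $1\le r\le a_kd$ in the numerator.
The remaining series $F_p$ and the series $I_c,J,\kappa\in\QQ[[q]]$ are defined as follows;
in both cases, $I_c=1$ for $c<0$.

If $\nu=0$, let $\kappa=(1-\ba^{\ba}q)^{-1}$ and
$$I_c(q)=F_{l+c}(0,q),\qquad F_{l+c+1}=\bD\big(F_{l+c}/I_c\big)\qquad(c\ge0).$$
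Let $J$ be the coefficient of $w$ in the Taylor expansion of $F/I_0$, so that
$I_1=1+q\partial_qJ$, and set $Q=qe^{J(q)}$.

If $\nu>0$, let $\kappa=I_c=1$, $J=\delta_{\nu,1}\ba!\,q$, and $Q=q$. For $l<p<n$, let
$$F_p=\sum_{d\ge0}\sum_{s=0}^{p-l-\nu d}\tilde{\mathrm c}^{(d)}_{p,l+s}\,
q^dw^{\nu d+s-(p-l)}\,\bD^sF,$$
with the numbers $\tilde{\mathrm c}^{(d)}_{p,l+s}\in\QQ$ chosen so that $F_p=1+O(w)$.
The coefficient of $q^d$ in $w^s\bD^sF$ is $O(w^{\nu d})$ and equals $w^s$ if $d=0$.
This requirement is therefore a unitriangular linear system; it is the one written out in
\cite[Section~2.2]{Z2}.\\

\noindent
In all cases,
\begin{equation}\label{Fp0_e}
F_p(w,q)=I_{p-l}(q)+O(w)\qquad\hbox{as}\quad w\to0.
\end{equation}
For $p\in\nset$, define
$$W_p(z,x)=e^{-J(\bq)w}\,\frac{x^pF_p(w,\bq)}{I_{p-l}(q)\cdots I_{n-l-1}(q)},
\qquad\hbox{where}\quad w=\frac xz,\quad \bq=\frac q{x^{\nu}}.$$
This substitution turns $x\bD$ into $D=x+zq\partial_q$ and turns $F_0$, $F$, and $Jw$ into elements
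of $\QQ[x][[z^{-1},q]]$. By the above definitions,
\begin{equation}\label{FpD_e}
x^pF_p=D^pF_0\quad\hbox{if}~p\le l,\qquad
x^{p-l}F_p\in\sum_{s\ge0}\QQ[z][[q]]\cdot D^sF\quad\hbox{if}~p\ge l.
\end{equation}
Along with \eqref{Fp0_e}, which excludes positive powers of~$z$, this gives
\begin{equation}\label{Wp_e}
W_p\in x^p+q\,x^{\min(p,l)}\,\QQ[x][[z^{-1},q]].
\end{equation}

\noindent
Expanding the coefficient of each power of $q$ at $w=\infty$ instead, one obtains
\begin{equation}\label{asymp_e}
F=e^{\xi(q)w}\sum_{b=0}^{\infty}\Phi_b(q)w^{-b},\qquad
\frac{F_p}{I_{p-l}\cdots I_{n-l-1}}=e^{\xi(q)w}\,\frac{I_0}{\kappa}\sum_{b=0}^{\infty}\Phi_{p;b}(q)w^{-b}
\end{equation}
for unique $\xi\in q\QQ[[q]]$ and $\Phi_b,\Phi_{p;b}\in\QQ[[q]]$, with $\Phi_0(0)=1$.
That the expansions have this form is shown in Corollary~\ref{asymp_crl}.
We set $\Phi_{p;b}=0$ for $b<0$.

\subsection{Multi-pointed formulas}
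\label{multipt_subs}

\noindent
For a finitely supported sequence $\bc=(c_1,c_2,\ldots)$ in $\NN$, let $\|\bc\|=\sum_rrc_r$.
For $m\ge3$, $\bp'\in\nset^m$, and $\bb'\in\ZZ^m$, define
\begin{equation}\label{Vdfn_e}
\begin{split}
\Phi_{m-3,\bc}&=\frac{\Phi_0^2}{I_0^2}\,(-1)^{m-3+|\bc|}(m-3+|\bc|)!
\prod_{r\ge1}\frac1{c_r!}\bigg(\frac{\Phi_r}{(r+1)!\,\Phi_0}\bigg)^{\!c_r},\\
V_{\bp',\bb'}&=\sum_{\substack{\bb''\in\NN^m,\ \bc\\ |\bb''|+\|\bc\|=m-3}}
\Phi_{m-3,\bc}\prod_{i=1}^m\frac{I_0^2\,\Phi_{p_i';b_i'+1+b_i''}}{b_i''!\,\kappa\,\Phi_0}\,.
\end{split}
\end{equation}
The structure constants $\mathrm c^{(d,t)}_{\bp,\bb}\in\QQ$, with $d,t\in\NN$,
are defined by induction on the length of~$\bp$. For $p,p'\in\nset$ and $b,b'\in\ZZ$, let
\begin{equation}\label{coeff2_e}
\mathrm c^{(d,t)}_{pp',bb'}=\begin{cases}
(-1)^b\big\llbracket\kappa^{1+t}/I_0^2\big\rrbracket_{q;d},
&\hbox{if}~b\ge0,~b+b'=-1,~p+p'+nt=n-1+l;\\
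0,&\hbox{otherwise}.\end{cases}
\end{equation}
Let $\cP_m([N])$ be the set of unordered partitions $\{A_1,\ldots,A_m\}$ of $[N]$ into
nonempty blocks, one of which is~$\{N\}$. For $\bp\in\nset^N$ and $\bb\in\NN^N$, let
\begin{equation}\label{coeff_e}
\mathrm c^{(d,t)}_{\bp,\bb}=\sum_{m=3}^N\ \sum_{\{A_i\}\in\cP_m([N])}\ \sum\
\llbracket V_{\bp',\bb'}\rrbracket_{q;d'}
\prod_{i=1}^m\mathrm c^{(d_i,t_i)}_{\bp|_{A_i}p_i',\,\bb|_{A_i}b_i'}\,.
\end{equation}
Here $\bp|_Ap'$ is the tuple $(p_s)_{s\in A}$ followed by~$p'$.
The inner sum runs over $\bp'\in\nset^m$, $\bb'\in\ZZ^m$, $d',d_i,t_i\in\NN$, and $t'\in\ZZ$
such that $d'+\sum_id_i=d$, $t'+\sum_it_i=t$, and
\begin{equation}\label{sumcond_e}
|\bp'|-|\bb'|=n-2+(m-1)(l+2)+\nu d'+nt'.
\end{equation}
A constant whose tuple $\bb$ has length at least~3 and a negative entry is taken to be~0.
By induction,
\begin{equation}\label{coeffnon0_e}
\mathrm c^{(d,t)}_{\bp,\bb}\ne0\quad\Longrightarrow\quad
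|\bb|\le N-3,\quad |\bp|-|\bb|+\nu d+nt=(N-1)(n-2)+l+2.
\end{equation}
Indeed, one adds up these conditions for the $m$ factors in~\eqref{coeff_e} and uses
$-b_i'\le1+b_i''$, $|\bb''|\le m-3$, and~\eqref{sumcond_e}.
In particular, the sum~\eqref{coeff_e} is finite.

\begin{thmlet}[Zinger {\cite[Section~2.3]{Z2}}]\label{main_thm}
If $N\ge3$ and $|\ba|\le n$, then
$$Z=\lr\ba\sum_{\bp\in\{l,\ldots,n-1\}^N}\ \sum_{\bb\in\NN^N}\ \sum_{d=0}^{\infty}
\mathrm c^{(d,0)}_{\bp,\bb}\,q^d\prod_{s=1}^N\hbar_s^{-b_s-1}W_{p_s}(\hbar_s,H_s).$$
\end{thmlet}

\noindent
In the notation of~\cite{Z2}, our $\kappa$ is $L^{\delta_{0\nu}n}$ and
$\prod_s\hbar_s^{-1}W_{p_s}$ is $e^{-\sum_sJ(q_s)w_s}\Delta_{\bp}$.\footnote{We read the
hypothesis $\|\ba\|\le n$ in the arXiv version of~\cite{Z2} as the weaker $|\ba|\le n$, and
$\mathbf M^pF$ in its definition of $F_p$ as $\mathbf M^{p-l}F$, in agreement with the rest
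of that paper.}

\section{Equivariant GW-invariants}
\label{equiv_sec}

\noindent
This section lists the quoted results, states an equivariant form of
Theorem~\ref{main_thm}, and deduces Theorem~\ref{main_thm} from~it.\\

\noindent
Let $(\CC^*)^n$ act on $\PP^{n-1}$ and on the bundles $\mathcal O(a_k)$ in the standard way,
and let $x$ be the equivariant hyperplane class.
We specialize the weights to $\alpha_i=\omega^i\lambda$, where $\omega$ is a primitive $n$-th
root of unity and $\lambda$ is a variable. Put
$$\sigma=\lambda^n,\qquad \KK=\CC(\lambda),\qquad \cH=\KK[x]/(x^n-\sigma).$$
Thus $\cH$ is the equivariant cohomology of $\PP^{n-1}$ over~$\KK$.
The element $x$ is invertible, and the evaluations at $x=\alpha_i$ identify
the algebra $\cH$ with~$\KK^n$. Integration over $\PP^{n-1}$ is given~by
\begin{equation}\label{int_e}
\int x^k=\begin{cases}\sigma^t,&\hbox{if}~k=n-1+nt,~t\in\ZZ;\\
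0,&\hbox{if}~k+1\notin n\ZZ.\end{cases}
\end{equation}
We use the nondegenerate pairing $(\gamma,\eta)=\int x^l\gamma\eta$ on~$\cH$.
For $f_1,\ldots,f_k\in\cH[\psi]$, let
$$\lr{f_1,\ldots,f_k}=\frac1{\lr\ba}\sum_{d}Q^d\int_{\Mbar_{0,k}(\PP^{n-1},d)}
\be(\cV_d)\prod_{s=1}^k(\ev_s^*f_s)(\psi_s)\in\KK[[Q]],$$
with all classes equivariant and the term $d=0$ omitted if $k\le2$. We write
$$f^+=\frac{f(\psi)-f(0)}{\psi},\qquad
\eta_z=\frac{\eta}{z-\psi}=\sum_{b\ge0}z^{-b-1}\eta\psi^b\qquad(f\in\cH[\psi],~\eta\in\cH).$$

\noindent
The string ($j=0$) and divisor ($j=1$) relations state that, for $k\ge1$,
\begin{equation}\label{strdiv_e}
\lr{x^j,f_1,\ldots,f_k}=jQ\partial_Q\lr{f_1,\ldots,f_k}
+\sum_{s=1}^k\lr{f_1,\ldots,x^jf_s^+,\ldots,f_k}+\delta_{k,2}\big(x^jf_1(0),f_2(0)\big).
\end{equation}
The topological recursion relation states that
\begin{equation}\label{TRR_e}
\lr{\psi f_1,f_2,f_3,g_A}=\sum_{A=A'\sqcup A''}\sum_i
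\lr{f_1,g_{A'},\gamma^i}\lr{\gamma_i,f_2,f_3,g_{A''}},
\end{equation}
where $g_A=(g_s)_{s\in A}$ is any finite family in $\cH[\psi]$ and $\{\gamma_i\},\{\gamma^i\}$
are dual bases of~$\cH$.
For these standard relations, and their validity for invariants twisted by $\be(\cV_d)$,
see \cite[Sections~1.2,~2.1]{Pa} and \cite{Gi3,CG}.\\

\noindent
Define $S(z)\in\operatorname{End}(\cH)[[z^{-1},Q]]$ by
$(S(z)\gamma,\eta)=(\gamma,\eta)+\lr{\gamma,\eta_z}$.
Since $\alpha_1+\ldots+\alpha_n=0$, Givental's equivariant mirror theorem
\cite[Theorems~9.5, 10.7, 11.8]{Gi1} reads
\begin{equation}\label{mirror_e}
S(z)1=e^{-J(\bq)w}\,\frac{F(w,\bq)}{I_0(q)},\qquad w=\frac xz,\quad\bq=\frac q{x^\nu}.
\end{equation}

\noindent
Let $\cZ$ be the series~\eqref{Zdfn_e} formed in equivariant cohomology. It lies in the module
\begin{equation}\label{module_e}
\Big(\CC[\lambda,x_1,\ldots,x_N]\big/(x_1^n-\sigma,\ldots,x_N^n-\sigma)\Big)
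[[\hbar_1^{-1},\ldots,\hbar_N^{-1},q]].
\end{equation}
By~\eqref{Wp_e}, the products $\prod_sW_{p_s}(\hbar_s,x_s)$ with $\bp\in\nset^N$ form a basis
of this module over the ring $\CC[\lambda][[\hbar_1^{-1},\ldots,\hbar_N^{-1},q]]$.

\begin{thmlet}\label{equiv_thm}
If $N\ge3$ and $|\ba|\le n$, then
$$\cZ=\lr\ba\sum_{\bp\in\nset^N}\sum_{\bb\in\NN^N}C_{\bp,\bb}
\prod_{s=1}^N\hbar_s^{-b_s-1}W_{p_s}(\hbar_s,x_s),\qquad\hbox{where}\quad
C_{\bp,\bb}=\sum_{d,t\ge0}\mathrm c^{(d,t)}_{\bp,\bb}q^d\sigma^t.$$
\end{thmlet}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Setting $\lambda=0$ in Theorem~\ref{equiv_thm} gives the required formula, but with $\bp$
ranging over~$\nset^N$.
The bundle $\cV_d$ surjects onto $\ev_s^*\bigoplus_k\mathcal O(a_k)$, so $Z$ is divisible
by~$H_s^l$ for each~$s$.
By~\eqref{Wp_e}, the basis elements with $p_s\ge l$ span the multiples of~$H_s^l$.
The coefficients of the basis elements with $p_s<l$ therefore vanish.
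\end{proof}

\section{Proof of Theorem~\ref{equiv_thm}}
\label{pf_sec}

\noindent
Sections~\ref{prelim_subs} and~\ref{res_subs} establish~\eqref{intro_e}.
They use only \eqref{strdiv_e}, \eqref{TRR_e}, and the fact that the weights~$\alpha_i$
are distinct and nonzero.
Sections~\ref{pt1and2_subs} and~\ref{maincomp_subs} substitute the mirror theorem into it.

\subsection{Notation and preliminaries}
\label{prelim_subs}

\noindent
Fix insertions $\tau_1,\ldots,\tau_N\in\cH[\psi]$. Let
$$\Lambda=\KK[[Q]][\ep_1,\ldots,\ep_N]/(\ep_1^2,\ldots,\ep_N^2),\qquad
\cH_\Lambda=\cH\otimes_{\KK}\Lambda,\qquad \tau=\sum_s\ep_s\tau_s,\qquad u=1-\tau^+.$$
Denote by $\fm$ the maximal ideal of $\Lambda$ and by $E_\ep$ the derivation
$\sum_s\ep_s\partial/\partial\ep_s$.
If $X$ is a series in $\ep$ and $A\subset[N]$, then $X_A$ is its coefficient of $\prod_{s\in A}\ep_s$.
All series in~$z$ below are power series in $Q$ and~$\ep$ whose coefficients are Laurent series
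in~$z^{-1}$, until stated otherwise. Put
$$\llrr{f_1,\ldots,f_k}=\sum_{r\ge0}\frac1{r!}\lr{f_1,\ldots,f_k,\underbrace{\tau,\ldots,\tau}_r}.$$
For $f,g\in\cH_\Lambda[\psi]$, define $f*g\in\cH_\Lambda$ and the $\cH$-valued series
$\cS f$ and $\cJ$ by requiring that
\begin{gather*}
(f*g,\eta)=\llrr{f,g,\eta},\qquad
(\cS f,\eta)=\big(f(-z),\eta\big)+\llrr{f,\eta_z},\\
(\cJ,\eta)=\big(z+\tau(-z),\eta\big)+\llrr{\eta_z}
\end{gather*}
for all $\eta\in\cH$. If $\gamma\in\cH$, then $\cS\gamma$ reduces to $S(z)\gamma$ at $\ep=0$.

\begin{lmm}\label{S_lmm}
For all $f\in\cH_\Lambda[\psi]$ and $\gamma\in\cH$,
\begin{alignat}{2}
\label{string_e} \cJ&=z\,\cS u, &\qquad \cS f+z\,\cS f^+&=\cS(u*f),\\
\label{qde_e} (x+zQ\partial_Q)\cS\gamma&=\cS\big((xu)*\gamma\big), &\qquad
zE_\ep\cS\gamma&=\cS(\tau*\gamma).
\end{alignat}
In particular, each $\cS f$ is a $\Lambda[z]$-linear combination of the series $\cS\gamma$
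with $\gamma\in\cH$.
\end{lmm}

\begin{proof}
Since $z\eta_z=\eta+\psi\eta_z$, the relation~\eqref{TRR_e} gives
\begin{equation}\label{TRR_e2}
z\llrr{f,g,\eta_z}=(f*g,\eta)+\llrr{f*g,\eta_z}=\big(\cS(f*g),\eta\big).
\end{equation}
Since $\eta_z^+=\eta_z/z$, the relation~\eqref{strdiv_e} gives
\begin{align*}
z\llrr{u,\eta_z}&=\llrr{\eta_z}+(\tau(0),\eta),\\
z\llrr{u,f,\eta_z}&=\llrr{f,\eta_z}+z\llrr{f^+,\eta_z}+(f(0),\eta),\\
z\llrr{xu,\gamma,\eta_z}&=zQ\partial_Q\llrr{\gamma,\eta_z}+\llrr{\gamma,(x\eta)_z}+(\gamma,x\eta).
\end{align*}
Combined with \eqref{TRR_e2}, $zu(-z)=z+\tau(-z)-\tau(0)$, and $f(0)=f(-z)+zf^+(-z)$,
these are the first three identities.
The fourth follows from \eqref{TRR_e2} and $E_\ep\llrr{\gamma,\eta_z}=\llrr{\tau,\gamma,\eta_z}$.
The last claim follows from the second identity by induction on the degree of~$f$.
\end{proof}

\begin{crl}\label{unit_crl}
With $S^*$ denoting the adjoint of $S$,
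\begin{equation}\label{pt2_e}
(\gamma,\eta)+(\hbar+z)\lr{\gamma_\hbar,\eta_z}=\big(S(z)S^*(\hbar)\gamma,\eta\big)
\qquad\forall~\gamma,\eta\in\cH.
\end{equation}
For all $A,A'\subset[N]$, the series $(\cJ_A(z),\cJ_{A'}(-z))$ is a Laurent polynomial in~$z$.
\end{crl}

\begin{proof}
Set $\ep=0$. By \eqref{strdiv_e}, $\hbar\,(1*\gamma_\hbar)=S^*(\hbar)\gamma$.
So \eqref{pt2_e} is the second identity in~\eqref{string_e} with $f=\hbar\gamma_\hbar$.
Both sides of~\eqref{pt2_e} are power series in $\hbar^{-1}$ and~$z^{-1}$, and
setting $\hbar=-z$ gives $S^*(-z)=S(z)^{-1}$.

Now let $\ep$ be arbitrary. Since $\tau*\gamma$ vanishes at $\ep=0$, the second identity
in~\eqref{qde_e} and induction on the degree in~$\ep$ show that
$S(z)^{-1}\cS\gamma\in\cH_\Lambda[z^{-1}]$.
By Lemma~\ref{S_lmm}, $K=S(z)^{-1}\cJ$ is then a Laurent polynomial. The same holds for
$(\cJ_A(z),\cJ_{A'}(-z))=(K_A(z),K_{A'}(-z))$.
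\end{proof}

\subsection{The residue formula}
\label{res_subs}

\noindent
We call a power series in $Q$ and $\ep$ \textsf{regular} if its coefficients are rational
functions of~$z$ with no pole at $z=0$.

\begin{prp}\label{pole_prp}
There exists $\tilde\zeta\in\fm\cH_\Lambda$ such that $e^{-\tilde\zeta/z}\cS f$ is regular
for every $f\in\cH_\Lambda[\psi]$.
\end{prp}

\begin{proof}
By the last claim of Lemma~\ref{S_lmm}, it suffices to consider the idempotents $f=\pi_j\in\cH$,
where $\pi_j(\alpha_i)=\delta_{ij}$. Modulo~$\fm$, the product $*$ on $\cH$ is the usual one. Thus
$$(xu+\tau)*\pi_j=\alpha_j\pi_j+\sum_kM_{jk}\pi_k\qquad\hbox{with}\quad M_{jk}\in\fm.$$
The derivation $E=Q\partial_Q+E_\ep$ multiplies each monomial in $Q,\ep$ by its total degree.
Fix~$i$, and let $Y_j$ be the value of $\cS\pi_j$ at $x=\alpha_i$.
Its degree~0 part is~$\delta_{ij}$. Adding the two equations~\eqref{qde_e} gives
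$$zEY_j=(\alpha_j-\alpha_i)Y_j+\sum_kM_{jk}Y_k\,.$$
The ratios $r_j=Y_j/Y_i$ therefore satisfy
$$(zE+\alpha_i-\alpha_j)\,r_j=\sum_k\big(M_{jk}-r_jM_{ik}\big)r_k,\qquad
zE\log Y_i=\sum_kM_{ik}r_k\,.$$
We have $r_i=1$. For $j\ne i$, the first equation expresses the degree~$d$ part of~$r_j$ as
$(dz+\alpha_i-\alpha_j)^{-1}$ times a polynomial in the parts of $r_1,\ldots,r_n$ of lower degree.
As $\alpha_i\ne\alpha_j$, all $r_j$ are regular by induction.
By the second equation, $z\log Y_i$ is regular. If $\tilde\zeta_i\in\fm$ is its value at $z=0$, then
$$e^{-\tilde\zeta_i/z}Y_j=r_j\exp\big(\log Y_i-\tilde\zeta_i/z\big)$$
is regular. We take $\tilde\zeta=\sum_i\tilde\zeta_i\pi_i$.
\end{proof}

\noindent
Let $\zeta=\tilde\zeta_\emptyset$. It is the residue of $\log(S(z)1)$ at $z=0$ and so does not
depend on~$\tau$. The element $v=\tilde\zeta-\zeta$ vanishes at $\ep=0$ and is thus nilpotent.
We now expand all rational functions at $z=0$.
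Since $\cJ=z\,\cS u$ and $\cS u$ equals~1 modulo~$\fm$, Proposition~\ref{pole_prp} gives
\begin{equation}\label{G_e}
G\equiv e^{-\zeta/z}\cJ=z\,e^{v/z}R(z)\qquad\hbox{for a unit}\quad R\in\cH_\Lambda[[z]].
\end{equation}
The \textsf{Borel transform} of a Laurent series $h=\sum_bh_bz^b$ is the power series
$\widehat h=\sum_{b\ge0}h_by^b/b!$; it ignores the polar part of~$h$. Let $B=\widehat G$.
The next lemma shows that $B$ still determines the polar part of~$G$.

\begin{lmm}\label{Borel_lmm}
The series $B_\emptyset$ is $y$ times a unit. For every $h\in\cH_\Lambda[[z]]$,
$$\Res{z}\big\{G(z)h(-z)\big\}=\Res{y}\Big\{\widehat h\,B\,\log\big(B/B_\emptyset\big)\Big\}.$$
\end{lmm}

\begin{proof}
The Borel transform of $z^je^{v/z}$ is $(y+v)^j/j!$.
By~\eqref{G_e}, $B=(y+v)U$ for a unit $U\in\cH_\Lambda[[y]]$. Thus $B_\emptyset=yU_\emptyset$ and
$$\log(B/B_\emptyset)=\log(1+v/y)+\log(U/U_\emptyset);$$
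all three logarithmic series terminate. The last term has no pole in~$y$ and can be dropped.
For every power series~$P(y)$, the residue of $P\log(1+v/y)$ is $\int_{-v}^0P\,dy$,
as one checks on monomials. It remains to show that
\begin{equation}\label{beta_e}
\Res{z}\big\{G(z)h(-z)\big\}=\int_{-v}^0\widehat h\,\widehat G\,dy.
\end{equation}
Both sides are bilinear in $(R,h)$ and involve only finitely many of their coefficients.
So we can take $G=z^je^{v/z}$ and $h=z^k$, in which case \eqref{beta_e} is Euler's beta integral
$$\frac{(-1)^kv^{j+k+1}}{(j+k+1)!}=\int_{-v}^0\frac{y^k}{k!}\,\frac{(y+v)^j}{j!}\,dy.$$
This proves the lemma.
\end{proof}

\begin{prp}\label{res_prp}
For all $N\ge3$ and $\tau_1,\ldots,\tau_N\in\cH[\psi]$,
\begin{equation}\label{res_e}
\lr{\tau_1,\ldots,\tau_N}=\sum_{m=3}^N(-1)^{m-3}(m-3)!\sum_{\{A_i\}\in\cP_m([N])}
\int x^l\,\Res{y}\bigg\{\frac{B_{A_1}\cdots B_{A_m}}{B_\emptyset^{m-2}}\bigg\}.
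\end{equation}
\end{prp}

\begin{proof}
In the expansions at $z=\infty$,
$$\big(\cJ_{[N-1]}(z),\eta\big)=\sum_{b\ge0}z^{-b-1}\lr{\tau_1,\ldots,\tau_{N-1},\eta\psi^b},
\qquad \cJ_{\{N\}}(-z)=\tau_N(z)+O(z^{-1}).$$
So $\lr{\tau_1,\ldots,\tau_N}$ is the coefficient of $z^{-1}$ in
$(\cJ_{[N-1]}(z),\cJ_{\{N\}}(-z))$.
By Corollary~\ref{unit_crl}, this coefficient can be computed at $z=0$ instead.
The factors $e^{-\zeta/z}$ and $e^{\zeta/z}$ cancel in the product, and so
$$\lr{\tau_1,\ldots,\tau_N}=\int x^l\,\Res{z}\big\{G_{[N-1]}(z)\,G_{\{N\}}(-z)\big\}.$$
By~\eqref{G_e}, $G_{\{N\}}=v_{\{N\}}R_\emptyset+zR_{\{N\}}$ has no pole.
Lemma~\ref{Borel_lmm} with $h=G_{\{N\}}$ now gives~\eqref{intro_e}.
With $X=B-B_\emptyset$,
$$B\log\big(B/B_\emptyset\big)=X+\sum_{m\ge3}\frac{(-1)^{m-3}(m-3)!}{B_\emptyset^{m-2}}\,
\frac{X^{m-1}}{(m-1)!}\,.$$
The first term contributes no residue.
The coefficient of $\ep_1\cdots\ep_{N-1}$ in $X^{m-1}/(m-1)!$ is the sum of
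$B_{A_1}\cdots B_{A_{m-1}}$ over the partitions of $[N-1]$ into $m-1$ nonempty blocks.
This gives~\eqref{res_e}.
\end{proof}

\subsection{Equivariant one- and two-pointed formulas}
\label{pt1and2_subs}

\begin{lmm}\label{SF_lmm}
For $p\in\nset$, and also for $p=n$ if $\nu=0$,
\begin{equation}\label{SF_e}
S(z)x^{p-l}=e^{-J(\bq)w}\,\frac{x^{p-l}F_p(w,\bq)}{I_{p-l}(q)}\,.
\end{equation}
\end{lmm}

\begin{proof}
Consider the $\KK[z][[q]]$-module $\cT=e^{J(\bq)w}S(z)\big(\cH[z][[q]]\big)$.
It contains $F$ by~\eqref{mirror_e}. By the definitions of $J$ and~$Q$,
\begin{equation}\label{conj_e}
e^{J(\bq)w}\,(x+zQ\partial_Q)\,e^{-J(\bq)w}=I_1^{-1}D-\delta_{\nu,1}\ba!\,q\,.
\end{equation}
The first identity in~\eqref{qde_e} at $\ep=0$ thus implies that $D\cT\subset\cT$.
Comparing consecutive coefficients of~$F_0$ gives the Picard-Fuchs equation
\begin{equation}\label{PF_e}
x^nF_0=\Big\{D^n-q\prod_{k=1}^l\prod_{r=0}^{a_k-1}(a_kD+rz)\Big\}F_0\,.
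\end{equation}
The operator in braces has $D^l$ as a right factor, $D^lF_0=x^lF$, and $x^n=\sigma\in\KK^*$.
Hence $x^{-l}F_0\in\cT$.
By~\eqref{FpD_e}, $x^{p-l}F_p\in\cT$ for all $p$ in question.
The right-hand side of~\eqref{SF_e} is therefore $S(z)P$ for some $P\in\cH[z][[q]]$.
It equals $x^{p-l}+O(z^{-1})$ by~\eqref{Fp0_e}, while $S(z)^{-1}=1+O(z^{-1})$.
Thus $P=x^{p-l}$.
\end{proof}

\noindent
It follows that the basis
$$\phi_p=\frac{x^{p-l}}{I_{p-l+1}\cdots I_{n-l-1}},\qquad p\in\nset,$$
of $\cH[[q]]$ satisfies $x^lS(z)\phi_p=W_p(z,x)$.

\begin{crl}\label{asymp_crl}
The expansions \eqref{asymp_e} exist, and at $z=0$
\begin{equation}\label{Sexp_e}
e^{-\zeta/z}S(z)1=\frac1{I_0}\sum_{b\ge0}\Phi_b(\bq)\frac{z^b}{x^b},\qquad
e^{-\zeta/z}S(z)\phi_p=\frac{I_0}{\kappa}\,x^{p-l}\sum_{b\ge0}\Phi_{p;b}(\bq)\frac{z^b}{x^b}.
\end{equation}
\end{crl}

\begin{proof}
By Proposition~\ref{pole_prp} and \eqref{SF_e}, $e^{-\zeta/z-J(\bq)w}F_p(w,\bq)$ is regular.
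Taking the logarithm for $p=l$, we see that $w^{-1}\log F(w,q)$ has a coefficientwise limit
$\xi\in q\QQ[[q]]$ as $w\to\infty$ and that $\zeta+J(\bq)x=\xi(\bq)x$.
So $e^{-\xi w}F_p$ has no pole at $w=\infty$, which is~\eqref{asymp_e}.
Substituting \eqref{asymp_e} into \eqref{SF_e} gives~\eqref{Sexp_e}.
\end{proof}

\begin{crl}\label{Gram_crl}
The inverse of the matrix $((\phi_p,\phi_{p'}))_{p,p'\in\nset}$ has the entries
$$g^{pp'}=\begin{cases}\sigma^t\kappa^{1+t}/I_0^2,&\hbox{if}~p+p'+nt=n-1+l,~t\in\NN;\\
0,&\hbox{otherwise}.\end{cases}$$
\end{crl}

\begin{proof}
We first show that
\begin{equation}\label{I_e}
I_c=I_{n-l-c}\quad(0\le c\le n-l),\qquad I_0I_1\cdots I_{n-l}=\kappa.
\end{equation}
This is trivial if $\nu>0$; so let $\nu=0$, and thus $l\ge1$.
By \eqref{qde_e}, \eqref{SF_e}, and~\eqref{conj_e}, $x*x^{c-1}=(I_c/I_1)x^c$ at $\ep=0$. Hence
$$I_c/I_1=\lr{x,x^{c-1},x^{n-l-c-1}},$$
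which is invariant under $c\mapsto n-l-c$.
Next, $\bD$ multiplies the leading coefficient of an expansion of the form~\eqref{asymp_e}
by $L=1+q\partial_q\xi$.
The leading coefficients in~\eqref{PF_e} give $1=L^n-\ba^\ba qL^n$, i.e.\ $L^n=\kappa$.
The cases $p=0,n$ of~\eqref{SF_e} give $F_0=F_n/I_{n-l}$, and the leading coefficients
in this identity give $1=L^n/(I_0\cdots I_{n-l})$. This establishes~\eqref{I_e}.

By~\eqref{int_e}, $(\phi_p,\phi_{p'})=0$ unless $p+p'+nt=n-1+l$ for some $t\in\ZZ$.
For each $p$ there is exactly one such~$p'$. Either $p,p'\ge l$ and $t=0$, or $p,p'<l$ and $t=1$.
By~\eqref{I_e}, the product of the denominators of $\phi_p$ and $\phi_{p'}$ is
$I_1\cdots I_{n-l-1}=\kappa/I_0^2$ in the first case and
$(I_0\cdots I_{n-l-1})^2=\kappa^2/I_0^2$ in the second.
In both cases, $(\phi_p,\phi_{p'})=\sigma^{-t}I_0^2/\kappa^{1+t}$.
\end{proof}

\subsection{Identification of the structure constants}
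\label{maincomp_subs}

\noindent
Let $\tau_s=\gamma_s/(\hbar_s-\psi)$ with $\gamma_s\in\cH$.
Both sides of~\eqref{res_e} are linear in each~$\tau_s$, so it applies to these insertions
coefficientwise in the variables~$\hbar_s^{-1}$. We show by induction on $N\ge2$ that
\begin{equation}\label{ind_e}
\delta_{N,2}\frac{(\gamma_1,\gamma_2)}{\hbar_1+\hbar_2}+\lr{\tau_1,\ldots,\tau_N}
=\sum_{\bp,\bb}C_{\bp,\bb}\prod_{s=1}^N\hbar_s^{-b_s-1}\big(S(\hbar_s)\phi_{p_s},\gamma_s\big),
\end{equation}
with the fraction expanded in~$\hbar_1^{-1}$ and $C_{\bp,\bb}$ formed from
\eqref{coeff2_e} and~\eqref{coeff_e} as in Theorem~\ref{equiv_thm}.
Since $(S(\hbar)\phi_p,\gamma)=\int W_p(\hbar,x)\gamma$, for $N\ge3$ this is
Theorem~\ref{equiv_thm}.
For $N=2$, it is~\eqref{pt2_e}, because \eqref{coeff2_e} and Corollary~\ref{Gram_crl} give
$$\sum_{b,b'}C_{pp',bb'}\,\hbar_1^{-b-1}\hbar_2^{-b'-1}=\frac{g^{pp'}}{\hbar_1+\hbar_2}\,.$$

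\noindent
Suppose $N\ge3$. Each block $A$ in~\eqref{res_e} has at most $N-2$ elements, and
$(\cJ_A(z),\eta)$ is the left-hand side of~\eqref{ind_e} for the insertions
$(\tau_s)_{s\in A}$ and~$\eta_z$. By the inductive assumption,
\begin{equation}\label{BA_e}
B_A=\sum_{\bp|_A,\bb|_A}\ \sum_{p',b'}C_{\bp|_Ap',\,\bb|_Ab'}\,\beta_{p',b'}
\prod_{s\in A}\hbar_s^{-b_s-1}\big(S(\hbar_s)\phi_{p_s},\gamma_s\big),
\end{equation}
where $\beta_{p',b'}$ is the Borel transform of $z^{-b'-1}e^{-\zeta/z}S(z)\phi_{p'}$.
By \eqref{Sexp_e} and $\cJ_\emptyset=zS(z)1$,
\begin{align*}
\beta_{p',b'}(xy)&=\frac{I_0}{\kappa}\,x^{p'-l-b'-1}
\sum_{b''\ge0}\Phi_{p';b'+1+b''}(\bq)\,\frac{y^{b''}}{b''!},\\
B_\emptyset(xy)&=\frac{\Phi_0(\bq)}{I_0}\,xy\,\Big(1+\sum_{r\ge1}X_r\Big),
\qquad\hbox{where}\quad X_r=\frac{\Phi_r(\bq)\,y^r}{(r+1)!\,\Phi_0(\bq)}.
\end{align*}
The multinomial theorem gives
$$(-1)^{m-3}(m-3)!\Big(1+\sum_{r\ge1}X_r\Big)^{-(m-2)}
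=\sum_{\bc}(-1)^{m-3+|\bc|}(m-3+|\bc|)!\prod_{r\ge1}\frac{X_r^{c_r}}{c_r!}.$$
We compute the residues in~\eqref{res_e} by the change of variable $y\mapsto xy$,
whose Jacobian is~$x$.
The residue selects the terms with $|\bb''|+\|\bc\|=m-3$. Comparing with~\eqref{Vdfn_e}, we obtain
$$(-1)^{m-3}(m-3)!\;x^l\,\Res{y}\bigg\{\frac{\beta_{p_1',b_1'}\cdots\beta_{p_m',b_m'}}
{B_\emptyset^{m-2}}\bigg\}
=x^{|\bp'|-|\bb'|-(m-1)(l+2)+1}\,V_{\bp',\bb'}\big(q/x^\nu\big).$$
By~\eqref{int_e}, the integral of this class is the sum of
$\llbracket V_{\bp',\bb'}\rrbracket_{q;d'}\,q^{d'}\sigma^{t'}$ over the pairs
$(d',t')\in\NN\times\ZZ$ satisfying~\eqref{sumcond_e}.
Substituting \eqref{BA_e} into~\eqref{res_e} therefore yields~\eqref{ind_e} with
$C_{\bp,\bb}$ replaced~by
$$\sum_{d\in\NN}\ \sum_{t\in\ZZ}\big(\hbox{right-hand side of \eqref{coeff_e}}\big)\,q^d\sigma^t.$$
The resulting identity expands $\cZ$ in the basis $\prod_sW_{p_s}(\hbar_s,x_s)$ of the
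module~\eqref{module_e}. Its coefficients thus contain no negative powers of~$\lambda$,
and the terms with $t<0$ vanish. What remains is~$C_{\bp,\bb}$.
This completes the induction and the proofs of Theorems~\ref{equiv_thm} and~\ref{main_thm}.\qed

\begin{rmk}
Iterating~\eqref{coeff_e} until only the constants~\eqref{coeff2_e} remain produces one summand
for each $N$-marked tree with all vertices of valence at least~3.
This is the second description of $\mathrm c^{(d,0)}_{\bp,\bb}$ in \cite[Section~2.4]{Z2},
with each tree rooted at the vertex carrying the $N$-th marked point.
\end{rmk}

\begin{rmk}
The statement for arbitrary weights in \cite[Section~3]{Z2} also follows from
Theorem~\ref{equiv_thm}.
Before specialization, $x^lS(z)\phi_p$ equals $x^p$ modulo~$q$ and has polynomial coefficients,
because $\be(\cV_d)$ is divisible by~$\ev_s^*x^l$.
The coefficients of~$\cZ$ in the corresponding basis are thus symmetric polynomials
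in $\alpha_1,\ldots,\alpha_n$.
Setting $\alpha_i=\omega^i\lambda$ determines such a polynomial modulo
the first $n-1$ elementary symmetric polynomials, which is the congruence asserted there.
\end{rmk}

\end{document}
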